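\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\title[Kaleidoscopic groups and translations]{Kaleidoscopic groups: simplicity\\ from a single conjugacy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\Uf}{\mathscr{K}}
\newcommand{\se}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\comp}[1]{\widehat{#1}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{abstract}
To every permutation group of a finite or countable set with at least three points, Duchesne, Monod and Wesolek attach a \emph{kaleidoscopic} group of dendrite homeomorphisms. They prove that it is simple, uniformly perfect and primitive, and they describe its point stabilizers. We give a short elementary proof of this theorem.

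Simplicity and perfectness are both read off from one conjugacy class. This gives more: every element is a single commutator, and every non-trivial element is a product of three conjugates of any other non-trivial element.
\end{abstract}

\maketitle

\section{Introduction}
\begin{flushright}
\begin{minipage}[t]{0.7\linewidth}\itshape\small
\dots pareille aux kal\'eidoscopes qui tournent de temps en temps, la soci\'et\'e place successivement de fa\c con diff\'erente des \'el\'ements qu'on avait crus immuables et compose une autre figure.
\begin{flushright}\upshape\small
--- Marcel Proust, \textit{\`A l'ombre des jeunes filles en fleurs.}
\end{flushright}
\end{minipage}
\end{flushright}

\bigskip
Let $3\leq n\leq\infty$ and let $\Gamma\leq\Sym(n)$ be any subgroup, closed or not. The \textbf{kaleidoscopic group} $\Uf(\Gamma)$ consists of the homeomorphisms of the Wa\.zewski dendrite $D_n$ that look like an element of $\Gamma$ around each branch point; Section~\ref{sec:prelim} has the definition. It permutes the countable set $B$ of branch points. These groups were introduced by Duchesne, Monod and Wesolek, and our purpose is to reprove their basic structure theorem~\cite[Theorem~1.1]{DMW}.

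\begin{thm}[Duchesne--Monod--Wesolek]\leavevmode\label{thm:main}
\begin{enumerate}[(i)]
\item $\Uf(\Gamma)$ is simple, and each of its elements is a product of at most three commutators.\label{pt:simple}
\item The action of $\Uf(\Gamma)$ on $B$ is primitive. It is doubly transitive exactly when $\Gamma$ is transitive.\label{pt:prim}
\item The stabilizer of $x\in B$ has a system of imprimitivity in $B\setminus\{x\}$ whose blocks it permutes as $\Gamma$ does, and it is a permutational wreath product over $\Gamma$. In particular, the action is not doubly primitive.\label{pt:wreath}
\end{enumerate}
\end{thm}

The substantial point is~\eqref{pt:simple}, which we obtain in a sharper form.

\begin{thm}\label{thm:sharp}
Every element of $\Uf(\Gamma)$ is a commutator. Moreover, a product of three non-trivial conjugacy classes of $\Uf(\Gamma)$ always contains every non-trivial element.
\end{thm}

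The reason is as follows. A \textbf{translation} is an element that sweeps the dendrite from one extremity to another. We check two facts:
\begin{itemize}
\item the translations form one conjugacy class $T$;
\item $T\se C_1C_2$ for any two non-trivial conjugacy classes $C_1,C_2$.
\end{itemize}
Theorem~\ref{thm:sharp} is a formal consequence of these.

\smallskip
\begin{center}
* \kern5mm * \kern5mm *
\end{center}

\smallskip
The proof of~\eqref{pt:simple} in~\cite[\S6]{DMW} builds on the treatment of $\Homeo(D_n)$ by Duchesne and Monod~\cite{DM_structure}. It first splits an element into three factors, each fixing a component pointwise. It then imports two dynamical results: the dendro-minimality of normal subgroups~\cite[Lemma~4.3]{DM_structure} and the existence of austro-boreal elements~\cite[Theorem~10.5]{DM_dendrites}. Finally, each factor is expressed as a commutator by an infinite repetition. The general methods of Anderson~\cite{Anderson} and of Gal--Gismatullin~\cite{GG} likewise work through elements of small support and commutator identities. Duchesne and Tarocchi~\cite[\S3]{DT} have recently extended simplicity to dendrites with branch points of several orders. We do not treat that setting, and our point of comparison is the argument of~\cite{DMW}.

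Here no element has to be split, and the two dynamical results are not needed. We also do without the topological patchwork lemmas of~\cite{DMW}: homeomorphisms are handled as permutations of $B$, where patching is an immediate verification. Only textbook facts on dendrites are quoted without proof.

Several ideas are borrowed. Tsuboi~\cite{Tsuboi} used the conjugacy of homeomorphisms with north--south dynamics to obtain commutator width one for spheres and Menger compacta; see also Bhat--Vlamis~\cite{BV}. Proving simplicity by way of a distinguished conjugacy class is the strategy of Truss for the random graph~\cite{Truss85,Truss03}. Our extension statement, Proposition~\ref{prop:ext}, is a variant of the homogeneity results of~\cite[\S\S3--5]{DMW}, whose back-and-forth follows~\cite{CD}. We run it on finite sets, in the spirit of the Fra\"iss\'e-theoretic treatments of Kwiatkowska~\cite{Kwiatkowska} and Basso--Tsankov~\cite{BT}. Lemma~\ref{lem:lift} is essentially in~\cite[\S2]{DMW}, with another proof. For the particular group $\Homeo(D_\infty)$, commutator width one also follows from Duchesne's comeager conjugacy class~\cite{Duchesne}.

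\subsection*{Location of the proofs}
The tools are set up in Sections~\ref{sec:prelim} and~\ref{sec:assemble}. Points~\eqref{pt:prim} and~\eqref{pt:wreath} of Theorem~\ref{thm:main} are proved in Section~\ref{sec:perm}. Theorem~\ref{thm:sharp}, and with it point~\eqref{pt:simple}, is proved in Section~\ref{sec:simple}, which is independent of Section~\ref{sec:perm}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}\label{sec:prelim}
\subsection{Background on dendrites}
A \textbf{dendrite} is a locally connected metrizable continuum without simple closed curves. We use the following standard facts~\cite[Chapter~X]{Nadler}.

Two distinct points $y,z$ are joined by a unique arc $[y,z]$, and this arc lies in every connected set containing them. Points of $(y,z)=[y,z]\setminus\{y,z\}$ are said to be \textbf{between} $y$ and $z$. We write $\comp p$ for the set of components of the complement of a point $p$, and $U_p(y)$ for the component containing $y$. These components are open, and
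\begin{equation}\label{eq:between}
p\in(y,z)\iff U_p(y)\neq U_p(z)\qquad (y,z\neq p).
\end{equation}
If $Y$ is a subcontinuum and $x\notin Y$, then $x$ has a \textbf{first point} $m$ in $Y$: it satisfies $[x,m]\cap Y=\{m\}$, and $m\in[x,y]$ for all $y\in Y$. The \textbf{center} of three points is the common point of the three arcs joining them. A point $p$ is \textbf{regular} if $|\comp p|=2$ and a \textbf{branch point} if $|\comp p|\geq3$. There are only countably many branch points, so every arc contains regular points.

From now on $D=D_n$ is the \textbf{Wa\.zewski dendrite}: it is not a point, its set $B$ of branch points is dense in every arc, and $|\comp x|=n$ for all $x\in B$.

\begin{lem}\label{lem:lift}
Let $E,E'\se D$ contain $B$. A bijection $f\colon E\to E'$ that preserves betweenness in both directions extends uniquely to a homeomorphism of $D$.
\end{lem}

\begin{proof}
The closure of the graph of $f$ in $D\times D$ projects onto both factors. By compactness, it suffices to see that it is the graph of a bijection. If not, then by symmetry we may assume that there are sequences $x_k,x'_k$ in $E$ with a common limit $x$, whose images have distinct limits $y,y'$. Choose $a\in E\setminus\{x\}$ with $fa\in(y,y')$. Since components are open, for large $k$ the point $fa$ is between $fx_k$ and $fx'_k$, while $x_k$ and $x'_k$ both lie in $U_a(x)$. This contradicts~\eqref{eq:between}.
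\end{proof}

\subsection{Halves}
A \textbf{half} is a set $B\cap W$, where $W\in\comp p$ and $p$ is regular. The complement $U^c=B\setminus U$ of a half $U$ is again a half.

\begin{lem}\label{lem:small}
Every non-empty open set $O\se D$ contains a half.
\end{lem}

\begin{proof}
Take an arc $I\se O$, infinitely many distinct branch points $x_k$ interior to $I$, and components $W_k\in\comp{x_k}$ missing $I$. Suppose that each $W_k$ has a point $y_k\notin O$. The $y_k$ accumulate outside $I$, so by local connectedness some connected set missing $I$ contains $y_k$ and $y_l$ with $k\neq l$. This is impossible, as $x_k\in[y_k,y_l]$. Thus some $W_k$ lies in $O$, and any regular point of $W_k$ cuts off a half inside $W_k$.
\end{proof}

In particular, every half contains a strictly smaller half that avoids any prescribed point.

\subsection{Kaleidoscopic groups}
Let $[n]$ be the set of integers $0\leq i<n$. A \textbf{coloring} is a choice of bijection $\comp x\to[n]$ for each $x\in B$. We denote the color of $U_x(y)$ by $c(x,y)$. The coloring is \textbf{kaleidoscopic} if, for all $p\neq q$ in $D$ and all $i\neq j$ in $[n]$, there is $z\in B\cap(p,q)$ with $c(z,p)=i$ and $c(z,q)=j$.

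As $B$ is dense in arcs, it is equivalent to ask this only for $p,q\in B$, as in~\cite{DMW}. These are countably many requirements, and they can be met one at a time at new points $z$. We fix any kaleidoscopic coloring.

The \textbf{local action} $\sigma(g,x)\in\Sym(n)$ of a homeomorphism $g$ at $x\in B$ is defined by $c(gx,gy)=\sigma(g,x)\,c(x,y)$ for $y\neq x$. It satisfies $\sigma(gh,x)=\sigma(g,hx)\sigma(h,x)$. Throughout the text,
\[
G=\Uf(\Gamma)=\{g\in\Homeo(D):\sigma(g,x)\in\Gamma\text{ for all }x\in B\}.
\]
Call a permutation $f$ of $B$ \textbf{admissible at} $x\in B$ if there is $\gamma\in\Gamma$ with
\[
c(fx,fy)=\gamma\,c(x,y)\qquad\text{for all }y\in B\setminus\{x\}.
\]
A permutation that is admissible everywhere preserves betweenness in both directions, by~\eqref{eq:between}. Lemma~\ref{lem:lift} therefore identifies $G$ with \emph{the group of everywhere admissible permutations of $B$}.

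\section{Extending and patching}\label{sec:assemble}
\subsection{Extension from finite sets}
A non-empty finite set $F\se D$ is \textbf{center-closed} if it contains the centers of its triples. Together with the arcs between its points, it then forms a finite tree $[F]$ with vertex set $F$.

\begin{defn}
A \textbf{frame} is a bijection $f\colon F\to F'$ of center-closed sets, together with bijections $f_p\colon\comp p\to\comp{fp}$ for $p\in F$, such that
\begin{equation}\label{eq:frame}
f_p\big(U_p(y)\big)=U_{fp}(fy)\qquad\text{for all distinct }p,y\in F.
\end{equation}
\end{defn}

\begin{prop}\label{prop:ext}
Every frame is induced by a homeomorphism of $D$ whose local action is trivial at all branch points outside $F$.
\end{prop}

\begin{proof}
By~\eqref{eq:between}, $f$ preserves betweenness in both directions, so it is an isomorphism of the finite trees $[F]$ and $[F']$. We show that any $x\in B\setminus F$ can be added to the frame, with an image $x'\in B$ and with $f_x$ the color-preserving bijection $\comp x\to\comp{x'}$.

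\textbf{First case:} $x$ lies in an open edge $(u,v)$ of $[F]$. Choose a branch point $x'\in(fu,fv)$ with $c(x',fu)=c(x,u)$ and $c(x',fv)=c(x,v)$. For $y\in F$, the component $U_x(y)$ is $U_x(u)$ or $U_x(v)$ according to the side of the edge on which $y$ lies. Moreover, $U_y(x)=U_y(w)$ for $w\in\{u,v\}\setminus\{y\}$. The same holds for the images, which gives~\eqref{eq:frame}.

\textbf{Second case:} $x\notin[F]$. Let $m$ be the first point of $x$ in $[F]$. If $m\notin F$, then $m$ is a branch point in an open edge, and we add it by the first case. So assume $m\in F$. Since $U_m(x)$ misses $F$, the component $W=f_m(U_m(x))$ misses $F'$. Choose a branch point $x'\in W$ with $c(x',fm)=c(x,m)$. For $y\in F\setminus\{m\}$ we have $U_x(y)=U_x(m)$ and $U_y(x)=U_y(m)$, and likewise for the images. Again~\eqref{eq:frame} follows.

In both cases the choice of $x'$ is possible because the coloring is kaleidoscopic, and the enlarged sets are center-closed. Apply this step alternately to the frame and to its inverse, along an enumeration of $B$. The result is a bijection $F\cup B\to F'\cup B$ to which Lemma~\ref{lem:lift} applies. The resulting homeomorphism induces every $f_p$, by~\eqref{eq:frame} and because every component meets $B$.
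\end{proof}

\begin{cor}\label{cor:halves}
$G$ is transitive on the pairs of halves $(U,V)$ with $V\subsetneq U$. In particular, it is transitive on halves.
\end{cor}

\begin{proof}
Let $p$ and $q$ be regular points cutting off $U$ and $V$; they are distinct. As $V$ accumulates at $q$ and misses $U^c$, the point $q$ is on the side of $p$ given by $U$. Symmetrically, $p$ is on the side of $q$ given by $V^c$. Two such pairs of halves thus define a frame with domain $\{p,q\}$. This domain contains no branch point, so Proposition~\ref{prop:ext} gives an element of $G$.
\end{proof}

\subsection{Patching}
Call $V\se B$ \textbf{convex} if it contains every branch point between two of its points. For $p\in D$ and $W\in\comp p$, both $B\cap W$ and $B\setminus W$ are convex. By~\eqref{eq:between}, the function $c(x,\cdot)$ is constant on any convex set not containing $x$.

\begin{lem}\label{lem:patch}
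Let $f$ be a permutation of $B$, let $x\in B$, and let $g$ be a homeomorphism with $\sigma(g,x)\in\Gamma$. Suppose that $f=g$ outside a union of convex sets $V$, each satisfying $x\notin V$ and $fV=gV$. Then $f$ is admissible at $x$.
\end{lem}

\begin{proof}
We have $fx=gx$. If $fy\neq gy$, then both points lie in a convex set $gV$ not containing $gx$. Hence $c(fx,fy)=c(gx,gy)$ for all $y\in B\setminus\{x\}$.
\end{proof}

\begin{cor}\label{cor:restrict}
Let $U=B\cap W$ with $p\in D$ and $W\in\comp p$. Suppose that a homeomorphism $g$ preserves $U$ and that $\sigma(g,x)\in\Gamma$ for all $x\in U$. Then the permutation equal to $g$ on $U$ and to the identity elsewhere lies in $G$.
\end{cor}

\begin{proof}
At points of $U$, apply Lemma~\ref{lem:patch} with $g$ and $V=B\setminus U$. At the other points, apply it with the identity and $V=U$.
\end{proof}

A \textbf{ladder} is a strictly decreasing sequence of halves $(U_k)_{k\in\Zb}$ with union $B$ and empty intersection. The sets $U_k\setminus U_{k+1}$ then partition $B$.

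\begin{cor}\label{cor:ladder}
Let $(U_k)$ and $(U'_k)$ be ladders, and let $g_k\in G$ send $(U_k,U_{k+1})$ to $(U'_k,U'_{k+1})$. Then the permutation equal to $g_k$ on each $U_k\setminus U_{k+1}$ lies in $G$.
\end{cor}

\begin{proof}
At points of $U_k\setminus U_{k+1}$, apply Lemma~\ref{lem:patch} with $g_k$ and the convex sets $U_k^c$ and $U_{k+1}$.
\end{proof}

\section{Permutation properties}\label{sec:perm}
\subsection{Transitivity and primitivity}
The \textbf{type} of a pair of distinct branch points $x,y$ is $(c(x,y),c(y,x))$. Every type $(i,j)\in[n]^2$ occurs: in the component of color $i$ at $x$, the kaleidoscopic property provides a branch point $y$ with $c(y,x)=j$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{pt:prim}]
Proposition~\ref{prop:ext} with $F=\{x\}$ shows that $G$ is transitive on $B$. With $F=\{x,y\}$, it shows that pairs of types $(i,j)$ and $(i',j')$ lie in the same $G$-orbit whenever $i'\in\Gamma i$ and $j'\in\Gamma j$. The converse holds by the definition of $G$. Thus $G$ is doubly transitive exactly when $\Gamma$ is transitive.

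Now consider a $G$-invariant equivalence relation on $B$ other than equality. Whether two distinct points are equivalent depends only on their type; call the type \emph{good} if they are. Some type is good, and goodness is preserved by swapping the two entries.

Take a pair $x,y$ of type $(i,j)$ and any colors $k\neq l$. There is a branch point $z$ between $x$ and $y$ such that $x,z$ has type $(i,k)$ and $z,y$ has type $(l,j)$. Therefore, for $k\neq l$:
\begin{equation}\label{eq:types}
\text{if two of }(i,j),\ (i,k),\ (l,j)\text{ are good, so is the third.}
\end{equation}
Taking $k=j$, we see that a good type $(i,j)$ makes $(l,j)$ good for all $l\neq j$. The same step applied to $(j,l)$ makes $(m,l)$ good for all $m\neq l$. So all types with distinct entries are good. Finally, every $(i,i)$ is good by~\eqref{eq:types} with $j=i$ and $i,k,l$ distinct. Hence all points are equivalent.
\end{proof}

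\subsection{Stabilizers}
\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{pt:wreath}]
Fix $x\in B$ and let $B_i=\{y\in B\setminus\{x\}:c(x,y)=i\}$. Proposition~\ref{prop:ext} with $F=\{x\}$ gives homeomorphisms $a_i$ that fix $x$, send $B_0$ to $B_i$, and have trivial local action away from $x$. Let $R\leq G$ be the subgroup of elements that are the identity outside $B_0$. We claim that the stabilizer $G_x$ consists exactly of the permutations $f$ of the form
\[
fx=x,\qquad f(a_iu)=a_{\gamma(i)}\,r_i\,u\quad(i\in[n],\ u\in B_0),
\]
where $\gamma\in\Gamma$ and the $r_i\in R$ are arbitrary.

Such an $f$ is admissible at $x$, with the permutation $\gamma$. It is admissible at the points of $B_i$ by Lemma~\ref{lem:patch}, applied with $g=a_{\gamma(i)}r_ia_i\inv$ and $V=B\setminus B_i$. Conversely, given $f\in G_x$, put $\gamma=\sigma(f,x)$. Corollary~\ref{cor:restrict} provides $r_i\in R$ agreeing with $a_{\gamma(i)}\inv fa_i$ on $B_0$. This proves the claim.

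Under the bijection $(i,u)\mapsto a_iu$, the action of $G_x$ on $B\setminus\{x\}$ is thus that of the wreath product $R^{[n]}\rtimes\Gamma$ on $[n]\times B_0$. The infinite sets $B_i$ are the required blocks.
\end{proof}

\section{Simplicity and commutators}\label{sec:simple}
\subsection{Translations}
\begin{defn}
An element $t\in G$ is a \textbf{translation} if $(t^kU)_{k\in\Zb}$ is a ladder for some half $U$. We write $T$ for the set of translations.
\end{defn}

The set $T$ is conjugation-invariant and does not contain the identity. Replacing $U$ by $U^c$ shows that $T\inv=T$.

\begin{prop}\leavevmode\label{prop:T}
\begin{enumerate}[(a)]
\item Given halves $V\subsetneq U$, there is $t\in T$ with $tU=V$ and $\bigcap_{k\geq0}t^kU=\varnothing$.\label{pt:exist}
\item $T$ is a single conjugacy class of $G$.\label{pt:conj}
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{pt:exist} Enumerate $B=\{b_1,b_2,\dots\}$ and put $U_0=U$, $U_1=V$. For $k\geq1$, use Lemma~\ref{lem:small} to choose halves $U_{k+1}\subsetneq U_k$ and $U_{-k}^c\subsetneq U_{-k+1}^c$ that avoid $b_k$. Then $(U_k)$ is a ladder. Corollaries~\ref{cor:halves} and~\ref{cor:ladder} give $t\in G$ with $tU_k=U_{k+1}$ for all $k$.

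\eqref{pt:conj} Let $t,t'$ be translations, with halves $U,U'$. Choose $g\in G$ sending $(U,tU)$ to $(U',t'U')$. By Corollary~\ref{cor:ladder}, some $a\in G$ agrees with $(t')^kgt^{-k}$ on $t^kU\setminus t^{k+1}U$ for every $k$. Then $at=t'a$.
\end{proof}

\subsection{Products of two classes}
The idea of the next proof is to conjugate $h$ so that $gh$ pushes a half strictly into itself. One further conjugation then lets us prescribe the product on its attracting side and on its repelling side.

\begin{prop}\label{prop:key}
If $C_1,C_2$ are non-trivial conjugacy classes of $G$, then $T\se C_1C_2$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:T}\eqref{pt:conj}, it is enough to find one translation in $C_1C_2$. Pick $g\in C_1$ and $h\in C_2$. Since $C_1C_2=C_2C_1$, we may assume that either $g^2\neq1$ or $g^2=h^2=1$. Below, $\eps$ ranges over $\pm1$.

Apply Lemma~\ref{lem:small} to a small neighborhood of a point moved by $g$, and also by $g^2$ if $g^2\neq1$. We obtain a half $Q$ such that
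\[
P_\eps:=g^\eps Q\subsetneq Q^c,\qquad\text{and}\qquad P_1\cap P_{-1}=\varnothing\ \text{ if }g^2\neq1;
\]
the inclusions are made strict by shrinking $Q$. In the same way, some half is disjoint from its image under $h$. After conjugating $h$, we may take this half to be $Q^c$, by Corollary~\ref{cor:halves}. Thus
\[
h^\eps Q^c\se Q,\qquad\text{and hence}\qquad g^\eps h^\eps P_\eps\subsetneq g^\eps h^\eps Q^c\se P_\eps.
\]
Proposition~\ref{prop:T}\eqref{pt:exist} now gives translations $t_\eps$ with
\[
t_\eps P_\eps=g^\eps h^\eps P_\eps\qquad\text{and}\qquad\bigcap_{k\geq0}t_\eps^kP_\eps=\varnothing.
\]
If $g^2=h^2=1$, these conditions do not depend on $\eps$, and we take $t_1=t_{-1}$.

The element $(g^\eps h^\eps)\inv t_\eps$ preserves $P_\eps$. By Corollary~\ref{cor:restrict}, there is $s\in G$ that agrees with it on $P_\eps$ for both signs and is the identity elsewhere. Indeed, the two prescriptions either concern disjoint sets or coincide. Put $f=s\inv hs\in C_2$. Since $s$ preserves $Q^c$ and is the identity on $Q\supseteq h^\eps Q^c$, we have $f^\eps=h^\eps s$ on $Q^c$. Consequently,
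\[
g^\eps f^\eps=t_\eps\quad\text{on }P_\eps.
\]

Consider $w=gf\in C_1C_2$. It satisfies $wQ^c=ghQ^c\se P_1\subsetneq Q^c$. It agrees with $t_1$ on $P_1$, and its inverse $g(g\inv f\inv)g\inv$ agrees with $gt_{-1}g\inv$ on $gP_{-1}=Q$. As $t_\eps P_\eps\se P_\eps$, it follows that for all $k\geq0$,
\[
w^{k+1}Q^c\se t_1^kP_1\qquad\text{and}\qquad w^{-k}Q=g\,t_{-1}^kP_{-1}.
\]
The first relation shows that the halves $w^kQ^c$, $k\in\Zb$, have empty intersection. The second shows that their union is $B$. So $w$ is a translation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} and of Theorem~\ref{thm:main}\eqref{pt:simple}]
Let $g\neq1$ have conjugacy class $C$, and let $C_1,C_2,C_3$ be non-trivial classes. By Proposition~\ref{prop:key}, the set $CC_3\inv$ meets $T$. In other words, $C$ meets the conjugation-invariant set $TC_3$, and so
\[
g\in TC_3\se C_1C_2C_3.
\]
Taking $C_1=C_2=C_3$ inside a non-trivial normal subgroup shows that $G$ is simple. Taking instead $C_3=T=T\inv$ gives $g=t\,(t')\inv$ with $t,t'\in T$. Since $t'=ata\inv$ for some $a\in G$, we conclude that $g=tat\inv a\inv$ is a commutator.
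\end{proof}

\end{document}
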